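\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The Cahn--Hilliard--Darcy--Forchheimer system in three dimensions:\\
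Global regularity and uniqueness without strict separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a Darcy--Forchheimer law coupled with two Cahn--Hilliard equations,
which describe a binary fluid and a soluble surfactant in a bounded
three-dimensional porous medium. The potentials are singular, the mobilities
are constant, and the data may be arbitrarily large. For every Forchheimer
exponent $r>2$, we prove that the phase fields of every weak solution are of
class $C^{1,\gamma}$ at positive times. In the quasi-static case, with drag
coefficients that are Lipschitz functions of the phase fields, every weak
solution is strong at positive times. For Flory--Huggins potentials, a regular
initial datum generates exactly one weak solution. If the inertial term is
kept and the drag coefficients are constant, uniqueness holds for all data of
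finite energy. Global strong solutions for large data were previously known
for constant drag coefficients and $r\ge3$, and their uniqueness was
conditional on strict separation from the pure phases. We replace that
property by a weighted $H^2$-estimate for the difference of two solutions.
\end{abstract}

\section{Introduction}\label{intro}

The motion of two fluids through a porous solid is often modeled by coupling
Darcy's law with a Cahn--Hilliard equation. In two dimensions the resulting
Cahn--Hilliard--Darcy (or Hele--Shaw) system has unique global strong
solutions. In three dimensions the classical theory gives strong solutions for
short times, for small data, or near an energy minimizer; see \cite{WZ,LTZ}
for polynomial potentials and \cite{GGW,G} for the logarithmic one. Fast flows
call for a superlinear correction of Darcy's law, the Forchheimer drag. In
Navier--Stokes type models, a drag of this kind is known to restore uniqueness
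in three dimensions (see, e.g., \cite{BDM}). It is natural to ask whether the
same happens when the momentum equation has no viscous term.

We address this question for the model with a soluble surfactant introduced by
Grasselli, Ouyang, Poiatti and Wu \cite{GOPW} (see \cite{BF} for a related
system). Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. The
unknowns are the velocity $\uu$, the pressure $\pi$, the phase field
$\phi\in[-1,1]$, the surfactant concentration $\psi\in[0,1]$ and two chemical
potentials. In $\Omega\times(0,\infty)$ they satisfy
\begin{align}
&\alpha\partial_t\uu+\nu(\phi,\psi)\uu+\eta(\phi,\psi)|\uu|^{r-2}\uu+\nabla\pi
 =\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\qquad \Div\uu=0,\label{eq1}\\
&\partial_t\phi+\uu\cdot\nabla\phi+\sigma_1(\overline\phi-c)=m_\phi\Delta\mu_\phi,
 \label{eq2}\\
&\mu_\phi=-\Delta\phi+F_\phi'(\phi)+\partial_\phi G(\phi,\psi)
 +\sigma_2\NN(\phi-\overline\phi),\label{eq3}\\
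&\partial_t\psi+\uu\cdot\nabla\psi=m_\psi\Delta\mu_\psi,\label{eq4}\\
&\mu_\psi=-\beta\Delta\psi+F_\psi'(\psi)+\partial_\psi G(\phi,\psi),\label{eq5}
\end{align}
together with
\begin{equation}\label{eq6}
\begin{aligned}
&\uu\cdot\nn=\partial_\nn\phi=\partial_\nn\mu_\phi=\partial_\nn\psi
=\partial_\nn\mu_\psi=0\quad\text{on }\partial\Omega\times(0,\infty),\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0),\qquad \uu|_{t=0}=\uu_0\ \text{ if }\alpha>0.
\end{aligned}
\end{equation}
A bar denotes the spatial mean, and $\NN$ is the inverse of $-\Delta$ with
Neumann conditions. The functions $F_\phi,F_\psi$ are convex and singular, the
main examples being the Flory--Huggins entropies. The flow is called
quasi-static if $\alpha=0$ and inertial if $\alpha>0$. Its energy is
\[
E=\frac\alpha2\int_\Omega|\uu|^2\dd x+\int_\Omega\Big(\frac12|\nabla\phi|^2
+\frac\beta2|\nabla\psi|^2+F_\phi(\phi)+F_\psi(\psi)+G(\phi,\psi)
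+\frac{\sigma_2}2|\nabla\NN(\phi-\overline\phi)|^2\Big)\dd x .
\]

Global weak solutions were constructed in \cite{GOPW}. Their convergence to
equilibrium was proved there by the method of \cite{GP}, which avoids both
regularization and weak--strong uniqueness, since neither was available. The
closest earlier work is the recent paper of Grasselli, Ouyang and Wu
\cite{GOW}, on the case $\alpha=0$. In three dimensions it provides local
strong solutions (also for variable mobilities), global ones near energy
minimizers, and global ones for large data when $r\ge3$ and $\nu$, $\eta$ and
the mobilities are constant. Uniqueness is obtained in \cite{GOW} for solutions
that stay strictly separated from the pure phases. For the logarithmic
potential in three dimensions, the validity of this property at all times is a
well-known open problem, even without flow (see the introduction of
\cite{GP}).

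For constant mobilities, arbitrary $r>2$ and data of any size, we prove the
following.
\begin{itemize}
\item The phase fields of \emph{every} weak solution are bounded in
$C^{1,\gamma}(\overline\Omega)$ away from $t=0$, even if $\nu,\eta$ are only
continuous (Theorem \ref{T1}).
\item If $\alpha=0$ and $\nu,\eta$ are Lipschitz, every weak solution is strong
for $t>0$. For Flory--Huggins potentials, a regular datum generates exactly one
weak solution, and weak solutions cannot branch at a positive time
(Theorem \ref{T2}).
\item If $\alpha>0$ and $\nu,\eta$ are constant, weak solutions with
Flory--Huggins potentials are unique for \emph{all} data of finite energy
(Theorem \ref{T3}).
\end{itemize}

There are two difficulties. The first is that the usual differential inequality
for $\|\nabla\mu_\phi\|_{L^2}^2$ contains the factor $\|\uu\|_{L^3}^2$, which
the energy controls only for $r\ge3$, and worse terms if $\nu,\eta$ vary. We do
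not start from this inequality. We view the Cahn--Hilliard equations as the
gradient flow of a convex functional, forced by convection. Since the drag is
superlinear, the forcing is an arbitrarily small multiple of the slope, up to a
constant. An iteration of Campanato type (cf.\ \cite{Gia}), carried out in the
time variable alone, then yields a Lipschitz bound for $\phi$ and $\psi$. With
this bound, the $H^1$-estimate for the velocity becomes linear. We derive it
with the Galerkin basis used in \cite{GOW}, and conclude by the computation of
Abels, Garcke and Giorgini \cite{AGG} for the convective Cahn--Hilliard
equation.

The second difficulty concerns uniqueness. Without separation, convexity
controls the difference of two phase fields only in $L^2_tH^1_x$. The
difference of the capillary forces, however, contains
$\Delta(\phi_1-\phi_2)\nabla\phi_1$, so one derivative is missing. For Darcy's
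law it is recovered in \cite{GGW,G} by an integration by parts that uses the
linearity of that law. We use instead that $\nabla\phi_i$ is small where
$\phi_i$ is close to $\pm1$. We introduce a length $\ell(x,t)$, roughly the
size of the largest parabolic cylinder around $(x,t)$ on which both solutions
stay at distance $\ell^2$ from the pure phases. On such a cylinder
$F_\phi''\le C\ell^{-2}$, which suffices to control
$\ell\,\Delta(\phi_1-\phi_2)$ in $L^2$. On the other hand, Harnack's
inequality, used as in the obstacle problem \cite{Caf}, gives
$\min_i|\nabla\phi_i|\le CK(t)\,\ell$ with $K\in L^8$ in time. The two factors
$\ell$ match, and the difference of the forces is bounded in $L^2(\Omega)$.

We do not prove strict separation, and we do not treat variable mobilities or
the quasi-static Darcy law $\alpha=0$, $r=2$. For $\alpha=0$ and data that only
have finite energy, we do not exclude branching at $t=0$.

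Section \ref{mr} contains the notation and the statements. Theorem \ref{T1} is
proved in Section \ref{holder}. Strong regularity is established in Section
\ref{strong}, and uniqueness in Section \ref{unique}.

\section{Main Results}\label{mr}

\subsection{Preliminaries}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and
$W=\{v\in H^2(\Omega):\partial_\nn v=0\}$. The norm of $L^p(\Omega)$ is
$\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ is the integral
of the product over $\Omega$. The closure in $L^p$ of the smooth, compactly
supported, solenoidal fields is $\bm L^p_\sigma$. The operator
$A_N:V\to V^*$ is given by $\langle A_Nv,w\rangle=(\nabla v,\nabla w)$. On
elements of zero mean, $\NN=A_N^{-1}$ and $\|v\|_*=\|\nabla\NN v\|$. A function
is in $L^2_{\rm uloc}$ if its $L^2$-norms on unit time intervals are uniformly
bounded.

For $v\in V$ with $\overline v=0$ we have
\begin{equation}\label{int1}
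\|v\|\le\|v\|_*^{1/2}\|\nabla v\|^{1/2},\qquad
\|\nabla\NN v\|_3\le C\|v\|_*^{3/4}\|\nabla v\|^{1/4}.
\end{equation}
We also use the Agmon and Gagliardo--Nirenberg inequalities
\begin{equation}\label{int2}
\|v\|_\infty\le C\|v\|_V^{1/2}\|v\|_{H^2}^{1/2},\qquad
\|v\|_\infty\le C\|v\|_6^{3/4}\|v\|_{W^{2,6}}^{1/4}.
\end{equation}
Since $W^{2,6}(\Omega)\subset C^{1,1/2}(\overline\Omega)$ and
$\|v\|^2\le\|v\|_{V^*}\|v\|_V$, for each $\gamma\in(0,\frac12)$ there is
$\vartheta\in(0,1)$ such that
\begin{equation}\label{int3}
\|v\|_{C^{1,\gamma}}\le C\|v\|_{V^*}^{\vartheta}\|v\|_{W^{2,6}}^{1-\vartheta}.
\end{equation}
When the arguments for $\phi$ and $\psi$ differ only by constants, we write
them for $\phi$.

\subsection{Statement of results}

\begin{assumption}\label{ass}
The domain $\Omega\subset\mathbb R^3$ is bounded and of class $C^\infty$, and
$\mathcal R=[-1,1]\times[0,1]$.
\begin{itemize}
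\item[(\textbf{H1})] $F_\phi\in C([-1,1])\cap C^2(-1,1)$ and
$F_\psi\in C([0,1])\cap C^2(0,1)$ are uniformly convex. Their derivatives tend
to $-\infty$ at the left endpoint and to $+\infty$ at the right one, and
$F_\phi'(0)=F_\psi'(\frac12)=0$. Moreover, $G\in C^3(\mathcal R)$.
\item[(\textbf{H2})] $m_\phi,m_\psi,\beta>0$, $\alpha,\sigma_1,\sigma_2\ge0$,
$c\in(-1,1)$ and $r>2$ are constants.
\item[(\textbf{H3})] $\nu$ and $\eta$ are continuous and positive on
$\mathcal R$.
\end{itemize}
\end{assumption}

Assumption \ref{ass} is in force throughout. Some statements also need one or
both of the following conditions, where $\varrho_\phi(s)=1-|s|$ and
$\varrho_\psi(s)=\min\{s,1-s\}$.
\begin{itemize}
\item[(\textbf{H4})] $\nu$ and $\eta$ are Lipschitz on $\mathcal R$.
\item[(\textbf{H5})] $F_\phi''\le C/\varrho_\phi$ on $(-1,1)$ and
$F_\psi''\le C/\varrho_\psi$ on $(0,1)$.
\end{itemize}
Positive multiples of the Flory--Huggins entropies
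$(1+s)\ln(1+s)+(1-s)\ln(1-s)$ and $s\ln s+(1-s)\ln(1-s)$ satisfy (\textbf{H1})
and (\textbf{H5}).

A datum has \emph{finite energy} if $\phi_0,\psi_0\in V$,
$(\phi_0,\psi_0)\in\mathcal R$ a.e., $(\overline{\phi_0},\overline{\psi_0})$ is
an interior point of $\mathcal R$, and $\uu_0\in\bm L^2_\sigma$ when
$\alpha>0$. We call $(\phi_0,\psi_0)$ \emph{regular} if, in addition,
\[
\phi_0,\psi_0\in W,\qquad -\Delta\phi_0+F_\phi'(\phi_0)\in V,\qquad
-\beta\Delta\psi_0+F_\psi'(\psi_0)\in V.
\]
A regular pair need not be separated from the pure phases. We set
\[
\bm A(\phi,\psi,\uu)=\big(\nu(\phi,\psi)+\eta(\phi,\psi)|\uu|^{r-2}\big)\uu,
\qquad S=\sigma_1(\overline\phi-c).
\]

\begin{definition}[{cf.\ \cite[Definition 2.1]{GOPW}}]\label{def}
A \emph{weak solution} of \eqref{eq1}--\eqref{eq6} is a quintuple
$(\uu,\phi,\psi,\mu_\phi,\mu_\psi)$ such that, for every $T>0$,
\begin{align*}
&\uu\in L^r(0,T;\bm L^r_\sigma),\qquad
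\uu\in C([0,T];\bm L^2_\sigma)\cap W^{1,r'}(0,T;\bm L^{r'}_\sigma)
\ \text{ if }\alpha>0,\\
&\phi,\psi\in C([0,T];V)\cap L^2(0,T;W)\cap H^1(0,T;V^*),\qquad
\mu_\phi,\mu_\psi\in L^2(0,T;V).
\end{align*}
We require that $(\phi,\psi)$ lies a.e.\ in the interior of $\mathcal R$, that
\eqref{eq3} and \eqref{eq5} hold a.e., that the initial values are attained,
and that for a.a.\ $t>0$, all $\vv\in\bm L^r_\sigma$ and all $v\in V$,
\begin{align}
\alpha(\partial_t\uu,\vv)+(\bm A(\phi,\psi,\uu),\vv)
 &=-(\phi\nabla\mu_\phi+\psi\nabla\mu_\psi,\vv),\label{w1}\\
\langle\partial_t\phi,v\rangle+m_\phi(\nabla\mu_\phi,\nabla v)
 &=(\phi\uu,\nabla v)-(S,v),\label{w2}\\
\langle\partial_t\psi,v\rangle+m_\psi(\nabla\mu_\psi,\nabla v)
 &=(\psi\uu,\nabla v).\label{w3}
\end{align}
Finally, the energy identity
$E'+(\bm A,\uu)+m_\phi\|\nabla\mu_\phi\|^2+m_\psi\|\nabla\mu_\psi\|^2
+(S,\mu_\phi)=0$ holds in integrated form.

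A weak solution is \emph{strong on} $J=[\tau,\infty)$ if
\begin{equation}\label{strongdef}
\begin{gathered}
\phi,\psi\in L^\infty(J;W^{2,6}(\Omega)),\qquad
\partial_t\phi,\partial_t\psi\in L^2_{\rm uloc}(J;V),\\
\mu_\phi,\mu_\psi\in L^\infty(J;V)\cap L^2_{\rm uloc}(J;W).
\end{gathered}
\end{equation}
\end{definition}

Taking $v=1$ gives $\overline\psi(t)=\overline{\psi_0}$ and
$\overline\phi(t)=c+(\overline{\phi_0}-c)e^{-\sigma_1t}$. We abbreviate
\[
D(t)=\|\nabla\mu_\phi(t)\|+\|\nabla\mu_\psi(t)\|.
\]

\begin{proposition}[{\cite[Theorem 2.1 and Remark 2.3]{GOPW}}]\label{exist}
Every datum of finite energy generates a weak solution. Every weak solution
satisfies
\begin{equation}\label{M}
M:=\sup_{t\ge0}\big(\alpha\|\uu\|^2+\|\phi\|_V^2+\|\psi\|_V^2\big)
+\int_0^\infty\big(\|\uu\|^2+\|\uu\|_r^r+D^2\big)\dd t<\infty .
\end{equation}
\end{proposition}

Generic constants $C$ may depend on the structural data, on the initial means
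and on $M$. Our first result needs no smoothness of the drag coefficients.

\begin{theorem}\label{T1}
Let $\alpha\ge0$. Every weak solution satisfies
\[
\sup_{t\ge\tau}\big(\|\phi(t)\|_{C^{1,\gamma}(\overline\Omega)}
+\|\psi(t)\|_{C^{1,\gamma}(\overline\Omega)}\big)<\infty
\qquad\text{for all }\tau>0,\ \gamma\in(0,\tfrac12).
\]
If $(\phi_0,\psi_0)$ is regular, one can take $\tau=0$.
\end{theorem}

The next theorem concerns the quasi-static system.

\begin{theorem}\label{T2}
Let $\alpha=0$ and assume \emph{(\textbf{H4})}.

(1) For every $\tau>0$, every weak solution is strong on $[\tau,\infty)$ and
satisfies $\uu\in L^\infty(\tau,\infty;\bm H^1(\Omega)\cap\bm L^{3r}(\Omega))$.
If $(\phi_0,\psi_0)$ is regular, one can take $\tau=0$.

(2) Assume also \emph{(\textbf{H5})}. Then a regular datum generates exactly
one weak solution. Two arbitrary weak solutions whose phase fields agree at
some time $t_0>0$ coincide on $[t_0,\infty)$. If two regular data have the same
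means, the corresponding solutions satisfy
\begin{equation}\label{contdep}
\|(\phi_1-\phi_2,\psi_1-\psi_2)\|_{L^\infty(0,T;V^*)\cap L^2(0,T;V)}
\le C\big(\|\phi_1(0)-\phi_2(0)\|+\|\psi_1(0)-\psi_2(0)\|\big),
\end{equation}
where $C$ depends on $T$ and on the bounds in part (1).
\end{theorem}

In the inertial case we reach all data of finite energy.

\begin{theorem}\label{T3}
Let $\alpha>0$.

(1) Let $\nu$ and $\eta$ be constant. For every $\tau>0$, every weak solution
is strong on $[\tau,\infty)$ and satisfies
$\partial_t\uu\in L^2_{\rm uloc}([\tau,\infty);\bm L^2_\sigma)$. If
\emph{(\textbf{H5})} holds, every datum of finite energy generates exactly one
weak solution.

(2) Assume \emph{(\textbf{H4})}, let $(\phi_0,\psi_0)$ be regular and let
$\uu_0\in\bm H^1(\Omega)\cap\bm L^2_\sigma$. Every weak solution with this
datum is strong on $[0,\infty)$ and satisfies
$\uu\in L^\infty(0,\infty;\bm H^1(\Omega))$. It is unique if
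\emph{(\textbf{H5})} holds and either $r\le4$ or $\eta$ is constant.
\end{theorem}

\begin{remark}
The proofs apply equally to the system without surfactant. The condition $r>2$
is needed only in \eqref{usub} below, and only for $\alpha=0$. Hence Theorem
\ref{T3} also holds for $r=2$, that is, for the Cahn--Hilliard--Darcy system
with inertia (for existence, see \cite[Remark 2.4]{GOPW}).
\end{remark}

\section{H\"older Regularity of Weak Solutions}\label{holder}

\subsection{Basic estimates}

Put
\[
g_\phi=\partial_\phi G(\phi,\psi)+\sigma_2\NN(\phi-\overline\phi),\qquad
g_\psi=\partial_\psi G(\phi,\psi).
\]
By \eqref{M}, both are bounded in $V\cap L^\infty(\Omega)$, uniformly in time.
Since $\overline\phi$ stays in a compact subset of $(-1,1)$, we have
$|F_\phi'(s)|\le CF_\phi'(s)(s-\overline\phi)+C$, see \cite{MZ}. Testing
\eqref{eq3} by $\phi-\overline\phi$ thus gives
$|\overline{\mu_\phi}|\le C(1+\|\nabla\mu_\phi\|)$. Moreover, a solution
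$v\in W$ of $-\Delta v+F_\phi'(v)=f$ satisfies $\|F_\phi'(v)\|_p\le\|f\|_p$ for
$2\le p\le\infty$, see \cite[Section 2]{G}. Hence, for a.a.\ $t$,
\begin{gather}
\|\mu_\phi\|_V+\|\phi\|_{W^{2,6}}+\|F_\phi'(\phi)\|_6
 \le C(1+\|\nabla\mu_\phi\|),\label{ell}\\
\|\Delta\phi\|_\infty\le C(1+\|\mu_\phi\|_\infty).\label{ellinf}
\end{gather}
In particular, $(\phi(t),\psi(t))$ is regular for a.a.\ $t$.

If $\alpha=0$, the choice $\vv=\uu$ in \eqref{w1} gives
$\|\uu\|_r^r\le CD\|\uu\|$. If $\alpha>0$, then $\|\uu\|\le C$ by \eqref{M}. In
both cases
\begin{equation}\label{usub}
\|\uu\|^2\le C\big(1+D^{2/(r-1)}\big)\le\varepsilon D^2+C_\varepsilon
\qquad\text{for every }\varepsilon>0.
\end{equation}
By \eqref{w2} and \eqref{w3} it follows that
\begin{equation}\label{dt}
\|\partial_t\phi\|_{V^*}+\|\partial_t\psi\|_{V^*}\le C(1+D).
\end{equation}

We need an elementary comparison between a forced and an unforced gradient
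flow. What matters is that $C_0$ does not depend on $\theta$.

\begin{lemma}\label{decay}
Let $\Phi$ be a proper, convex, lower semicontinuous functional on a Hilbert
space $\HH$. Let $v\in H^1(t-h,t;\HH)$ and $\xi,f\in L^2(t-h,t;\HH)$ satisfy
$v'+\xi=f$ and $\xi\in\partial\Phi(v)$ a.e. Then, for $0<\theta\le\frac14$,
\[
\frac1{\theta h}\int_{t-\theta h}^t\|\xi\|_\HH^2
\le\frac{C_0}h\int_{t-h}^t\big(\|\xi\|_\HH^2+\theta^{-2}\|f\|_\HH^2\big),
\]
where $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
We drop the subscript $\HH$. Let $a^2$ and $b^2$ be the averages of $\|\xi\|^2$
and $\|f\|^2$ over $(t-h,t)$, and let $k=\theta h$. Choose
$s\in(t-h,t-\frac h2)$ with $\xi(s)\in\partial\Phi(v(s))$ and
$\|\xi(s)\|\le2a$. Let $w$ solve $w'+\partial\Phi(w)\ni0$ with $w(s)=v(s)$. By
\cite[Th\'eor\`eme 3.1]{Br}, $\|w'\|\le2a$, and there is
$\zeta\in\partial\Phi(w(t))$ with $\|\zeta\|\le2a$. Monotonicity gives
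$\|v-w\|\le hb$ on $[s,t]$. Hence
\begin{equation}\label{close}
\|v-w(t)\|\le hb+4ka\quad\text{on }[t-2k,t].
\end{equation}
Consider $B=\Phi(v)-\Phi(w(t))-(\zeta,v-w(t))$. By convexity,
$0\le B\le(\xi-\zeta,v-w(t))$. By the chain rule \cite[Lemme 3.3]{Br}, $B$ is
absolutely continuous and
\[
2B'=2(\xi-\zeta,f-\xi)\le-\|\xi\|^2+\|f\|^2+\|\zeta\|^2.
\]
Let $\chi$ increase linearly from $0$ to $1$ on $[t-2k,t-k]$ and equal $1$ on
$[t-k,t]$. Multiplying by $\chi^2$ and integrating by parts, we get
\[
\int_{t-2k}^t\chi^2\|\xi\|^2\le hb^2+8ka^2
+\frac4k\int_{t-2k}^t\chi\,(\|\xi\|+2a)\,\|v-w(t)\|.
\]
By \eqref{close} and Young's inequality,
$\int_{t-k}^t\|\xi\|^2\le C_0(ka^2+k^{-1}h^2b^2)$. It remains to divide by $k$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\varepsilon\in(0,1]$. We give $\HH=V^*\times V^*$ the Hilbert norm dual to
\[
(v_1,v_2)\mapsto\big(m_\phi\|\nabla v_1\|^2+m_\psi\|\nabla v_2\|^2
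+\varepsilon\|v_1\|^2+\varepsilon\|v_2\|^2\big)^{1/2}.
\]
Define
\[
\Phi(\phi,\psi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac\beta2|\nabla\psi|^2
+F_\phi(\phi)+F_\psi(\psi)\Big)\dd x
\]
for $\mathcal R$-valued pairs in $V\times V$, and $\Phi=+\infty$ otherwise.
This functional is proper, convex and lower semicontinuous on $\HH$. With
$\widetilde\mu_\phi=\mu_\phi-g_\phi$, put
\[
\xi_\phi=(m_\phi A_N+\varepsilon)\widetilde\mu_\phi,\qquad
f_\phi=\varepsilon\widetilde\mu_\phi-m_\phi A_Ng_\phi-\Div(\phi\uu)-S,
\]
and define $\xi_\psi,f_\psi$ in the same way, without $S$. Then
$v=(\phi,\psi)$ satisfies $v'+\xi=f$. Also $\xi\in\partial\Phi(v)$, because
$(\xi,z)_\HH=(\widetilde\mu_\phi,z_1)+(\widetilde\mu_\psi,z_2)$ for
$z\in V\times V$. We have
\begin{gather*}
\|(\xi_\phi,0)\|_\HH^2=m_\phi\|\nabla\widetilde\mu_\phi\|^2
 +\varepsilon\|\widetilde\mu_\phi\|^2,\\
\|(f_\phi,0)\|_\HH\le\varepsilon^{1/2}\|\widetilde\mu_\phi\|
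 +m_\phi^{1/2}\|\nabla g_\phi\|+m_\phi^{-1/2}\|\uu\|+\varepsilon^{-1/2}\|S\|.
\end{gather*}
By \eqref{ell}, the quantities $1+\|\xi\|_\HH^2$ and $1+D^2$ are comparable,
uniformly in $\varepsilon$. Together with \eqref{usub}, this gives
\begin{equation}\label{small}
\|f\|_\HH^2\le C_1\varepsilon\|\xi\|_\HH^2+C_\varepsilon,
\end{equation}
with $C_1$ independent of $\varepsilon$.

Let $\vartheta$ be as in \eqref{int3}. Choose $\theta\le\frac14$ with
$2C_0\le\theta^{-\vartheta}$, and then $\varepsilon$ with
$C_1\varepsilon\le\theta^2$. Fix $t\ge\tau$, let $h_0=\min\{\tau,1\}$, and set
$I(h)=h^{-1}\int_{t-h}^t\|\xi\|_\HH^2$. By \eqref{M}, $I(h_0)$ is bounded
independently of $t$. Lemma \ref{decay} and \eqref{small} give
$I(\theta h)\le2C_0I(h)+C$. Iterating, we find
$I(\theta^nh_0)\le C\theta^{-n\vartheta}$, and therefore
\begin{equation}\label{morrey}
\frac1h\int_{t-h}^t(1+D^2)\dd s\le Ch^{-\vartheta},\qquad 0<h\le h_0.
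\end{equation}

Let $\phi_h=h^{-1}\int_{t-h}^t\phi\dd s$. From \eqref{ell}, \eqref{dt} and
\eqref{morrey},
\[
\|\phi_h\|_{W^{2,6}}\le Ch^{-\vartheta/2},\qquad
\|\phi_h-\phi(t)\|_{V^*}\le Ch^{1-\vartheta/2}.
\]
Thus \eqref{int3} yields
$\|\phi_h-\phi_{h/2}\|_{C^{1,\gamma}}\le Ch^{\vartheta/2}$. Summing over
$h=2^{-n}h_0$, we obtain $\|\phi(t)\|_{C^{1,\gamma}}\le C$.

If $(\phi_0,\psi_0)$ is regular, the formula for $\xi$ defines an element
$\xi_0\in\partial\Phi(\phi_0,\psi_0)$. For negative times we set
$v=(\phi_0,\psi_0)$ and $\xi=f=\xi_0$. Then \eqref{small} persists with a
larger $C_\varepsilon$, and the argument applies to all $t\ge0$ with $h_0=1$.
\qed

\section{Weak Solutions Are Strong}\label{strong}

\subsection{Phase-dependent drag coefficients}

\begin{lemma}\label{velocity}
Assume \emph{(\textbf{H4})}, and consider a weak solution for which
$\nabla\phi$ and $\nabla\psi$ are bounded in $\Omega\times(\tau,\infty)$, where
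$\tau\ge0$. If $\alpha=0$, then
\begin{equation}\label{uH1}
\|\uu\|_{H^1}^2+\|\uu\|_{3r}^r\le C(1+D^2)\quad\text{for a.a.\ }t>\tau.
\end{equation}
If $\alpha>0$ and $\uu(\tau)\in\bm H^1(\Omega)$, then
$\uu\in L^\infty(\tau,\infty;\bm H^1(\Omega))$.
\end{lemma}

\begin{proof}
The force $\bm f=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi$ has
$\curl\bm f=\nabla\mu_\phi\times\nabla\phi+\nabla\mu_\psi\times\nabla\psi$, so
that $\|\bm f\|+\|\curl\bm f\|\le C(1+D)$. We regard $\bm f,\phi,\psi$ as
given. Then \eqref{w1} is a strictly monotone problem whose only solution is
$\uu$ (for $\alpha>0$, with the value $\uu(\tau)$ prescribed).

On $\bm H^1(\Omega)\cap\bm L^2_\sigma$, the norm $\|\vv\|+\|\curl\vv\|$ is
equivalent to the $H^1$-norm. As in \cite{GOW}, we use the eigenfunctions
$\bm w_k$ of the form $(\curl\vv,\curl\bm w)$ on this space. They are smooth
and satisfy
\[
-\Delta\bm w_k=\lambda_k\bm w_k\ \text{ in }\Omega,\qquad
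\bm w_k\cdot\nn=0,\quad\curl\bm w_k\times\nn=\bm0\ \text{ on }\partial\Omega.
\]
Their span is dense in $\bm L^r_\sigma$, since the expansion of a smooth,
compactly supported, solenoidal field converges in $H^2$.

Let $\vv$ be a Galerkin approximation of $\uu$ in this basis, and set
$\Theta=1+|\vv|^{r-2}$. Testing by $\vv$ gives, for some $c_1>0$,
\begin{equation}\label{gal1}
\frac\alpha2\ddt\|\vv\|^2+c_1\int_\Omega\Theta|\vv|^2\dd x\le C\|\bm f\|^2.
\end{equation}
The field $-\Delta\vv=\curl\curl\vv$ is also an admissible test function. On
$\partial\Omega$, the boundary conditions give
$\vv\cdot\partial_\nn\vv=v_in_j\partial_iv_j=-v_iv_j\partial_in_j$. Since
$\bm A=\bm A(\phi,\psi,\vv)$ is parallel to $\vv$, and since $\nu(\phi,\psi)$
and $\eta(\phi,\psi)$ are uniformly Lipschitz in $x$,
\begin{align*}
-(\bm A,\Delta\vv)&=\int_\Omega\nabla\bm A:\nabla\vv
 -\int_{\partial\Omega}\bm A\cdot\partial_\nn\vv\\
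&\ge2c_1\int_\Omega\Theta|\nabla\vv|^2-C\int_\Omega\Theta|\vv||\nabla\vv|
 -C\int_{\partial\Omega}\Theta|\vv|^2,
\end{align*}
after decreasing $c_1$. By the trace theorem in $W^{1,1}(\Omega)$, the last
integral is at most $C\int_\Omega\Theta(|\vv|^2+|\vv||\nabla\vv|)$. Also
$-(\bm f,\Delta\vv)=(\curl\bm f,\curl\vv)$. Hence
\begin{equation}\label{gal2}
\frac\alpha2\ddt\|\curl\vv\|^2+c_1\int_\Omega\Theta|\nabla\vv|^2\dd x
\le C\int_\Omega\Theta|\vv|^2\dd x+C\|\curl\bm f\|^2.
\end{equation}
Add a large multiple of \eqref{gal1} to \eqref{gal2}. For $\alpha=0$, Sobolev's
inequality applied to $|\vv|^{r/2}$ gives \eqref{uH1} for $\vv$. For
$\alpha>0$, Gronwall's lemma and \eqref{M} give a bound in $\bm H^1(\Omega)$
that is uniform in time. By Minty's argument the Galerkin approximations
converge weakly to $\uu$, which inherits these bounds.
\end{proof}

The next lemma adapts \cite[Section 2]{AGG} to a velocity that need not vanish
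on the boundary and to a mean value that varies in time.

\begin{lemma}\label{drift}
Let $J=[t_0,t_0+2]$. Consider a weak solution such that
$(\phi(t_0),\psi(t_0))$ is regular, $\uu\in L^2(J;\bm H^1(\Omega))$, and
$\nabla\phi,\nabla\psi$ are bounded in $\Omega\times J$. Then
\[
\esssup_JD^2+\int_J\big(\|\partial_t\phi\|_V^2+\|\partial_t\psi\|_V^2\big)\dd t
\le C,
\]
where $C$ depends also on $D(t_0)$ and on the norms just listed.
\end{lemma}

\begin{proof}
Write $g=g_\phi$, $F=F_\phi$ and $m=m_\phi$. A time increment of
$\partial_\phi G(\phi,\psi)$ is a combination of the increments of $\phi$ and
$\psi$, with coefficients bounded in $W^{1,\infty}(\Omega)$. Thus
$g\in L^\infty(J;V)\cap H^1(J;V^*)$. Regard $\uu,g,S$ as given, and consider
\begin{equation}\label{scalar}
\partial_t\varphi+\uu\cdot\nabla\varphi+S=m\Delta\mu,\qquad
\mu=-\Delta\varphi+F'(\varphi)+g,\qquad \varphi(t_0)=\phi(t_0),
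\end{equation}
with Neumann conditions. The difference $z$ of two weak solutions of
\eqref{scalar} satisfies
$\frac12\ddt\|z\|_*^2+m\|\nabla z\|^2\le\|\uu\|_3\|z\|_6\|z\|_*$. So $\phi$ is
the only weak solution, and it suffices to estimate approximate solutions.

Take convex $F_n\in C^\infty(\mathbb R)$, with bounded derivatives of each
order $\ge2$, such that $F_n'(0)=0$ and $F_n'\to F'$ locally uniformly in
$(-1,1)$. Project $\uu$ onto finitely many $\bm w_k$, project $g$ onto finitely
many Neumann eigenfunctions, and mollify both in time. The resulting
$\uu_n,g_n$ converge to $\uu,g$ in $L^2(J;\bm H^1(\Omega))$ and $H^1(J;V^*)$,
and $g_n$ is bounded in $L^\infty(J;V)$. As initial value take the solution
$\varphi_{0n}\in W\cap H^3(\Omega)$ of
\[
-\Delta\varphi_{0n}+\varphi_{0n}+F_n'(\varphi_{0n})
=-\Delta\phi(t_0)+\phi(t_0)+F'(\phi(t_0)).
\]
These functions are bounded in $W$ and converge to $\phi(t_0)$, and the initial
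chemical potentials are bounded in $V$. The approximate problem is semilinear.
Its solution is continuous on $J$ with values in $H^3(\Omega)$, and smooth for
$t>t_0$. We omit the index $n$ in the estimates.

Testing by $\varphi$ bounds $\varphi$ in $L^\infty(J;H)$. For large $n$, its
mean stays in a fixed compact subset of $(-1,1)$. The proof of \eqref{ell}
therefore applies, uniformly in $n$, and gives
\begin{equation}\label{conv}
\|\uu\cdot\nabla\varphi\|_V+\|F'(\varphi)\uu\|
\le C\|\uu\|_{H^1}(1+\|\nabla\mu\|).
\end{equation}
For a large constant $C_2$, the function
$\Lambda=\frac m2\|\nabla\mu\|^2+|\Omega|S\overline\mu+C_2$ is comparable to
$1+\|\nabla\mu\|^2$. Testing \eqref{scalar} by $\partial_t\mu$ yields
\[
\Lambda'+(\partial_t\varphi,\partial_t\mu)+(\uu\cdot\nabla\varphi,\partial_t\mu)
=|\Omega|S'\overline\mu .
\]
Since $F''\ge0$, $\Div\uu=0$ and $\uu\cdot\nn=0$,
\begin{align*}
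(\partial_t\varphi,\partial_t\mu)&\ge\|\nabla\partial_t\varphi\|^2
 -\|\partial_tg\|_{V^*}\|\partial_t\varphi\|_V,\\
(\uu\cdot\nabla\varphi,\partial_t\mu)&=
 \big(\nabla(\uu\cdot\nabla\varphi)-F'(\varphi)\uu,\nabla\partial_t\varphi\big)
 +(\uu\cdot\nabla\varphi,\partial_tg).
\end{align*}
Using $\overline{\partial_t\varphi}=-S$ and \eqref{conv}, we arrive at
\[
\Lambda'+\tfrac12\|\nabla\partial_t\varphi\|^2
\le C\big(1+\|\uu\|_{H^1}^2\big)\Lambda+C\|\partial_tg\|_{V^*}^2 .
\]
Gronwall's lemma gives the required bounds, uniformly in $n$.

A subsequence of $\varphi_n$ then converges uniformly. As $F_n'(\varphi_n)$ is
bounded in $L^\infty(J;L^6(\Omega))$, Fatou's lemma shows that the limit lies
in $(-1,1)$ a.e. Hence the limit solves \eqref{scalar} and equals $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1) and of the regularity in Theorem \ref{T3}(2)]
Let $\alpha=0$ and $0<\tau\le1$. By Theorem \ref{T1}, \eqref{uH1} and
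\eqref{M}, we have $\uu\in L^2_{\rm uloc}([\tau/2,\infty);\bm H^1(\Omega))$.
Every interval of length $\tau/2$ contains a time $t_0$ at which the phase
fields are regular and $D(t_0)^2\le2M/\tau$. Lemma \ref{drift} thus bounds $D$
in $L^\infty(\tau,\infty)$ and $\partial_t\phi,\partial_t\psi$ in
$L^2_{\rm uloc}([\tau,\infty);V)$. The other assertions follow from
\eqref{ell}, from elliptic regularity in \eqref{w2}--\eqref{w3}, and from
\eqref{uH1}. For a regular datum we can also take $t_0=0$. Under the hypotheses
of Theorem \ref{T3}(2), the same proof applies with the second part of Lemma
\ref{velocity}.
\end{proof}

\subsection{The inertial case with data of finite energy}

Here the velocity need not belong to $\bm H^1(\Omega)$. We use its regularity
in time instead, in the spirit of \cite[Lemma 3]{A}.

\begin{lemma}\label{inertial}
Let $\alpha>0$, and let $\nu,\eta$ be constant. For every weak solution, every
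$\tau\in(0,1]$ and every $t\ge\tau$,
\[
\esssup_{(t,t+1)}D^2+\int_t^{t+1}\big(\|\partial_t\uu\|^2
+\|\partial_t\phi\|_V^2+\|\partial_t\psi\|_V^2\big)\le\frac C\tau ,
\]
with $C$ independent of $\tau$ and $t$.
\end{lemma}

\begin{proof}
Equation \eqref{w1} is the gradient flow in $\bm L^2_\sigma$ of
$\frac\nu2\|\uu\|^2+\frac\eta r\|\uu\|_r^r$, with a forcing of norm at most
$D$. If $\uu(s)\in\bm L^r_\sigma$, then \cite[Th\'eor\`eme 3.6]{Br} provides a
solution starting from $\uu(s)$ whose derivative is square integrable. By
monotonicity it equals $\uu$. Testing by $\partial_t\uu$, we get, for a.a.\ $s$,
\begin{equation}\label{ut}
\int_s^{s+3}\|\partial_t\uu\|^2\le C\big(1+\|\uu(s)\|_r^r\big).
\end{equation}

Let $\partial^hv=h^{-1}(v(\cdot+h)-v)$ with $0<h\le1$, and put
\[
z=\partial^h\phi-\partial^h\overline\phi,\qquad
y_h=\|z\|_*^2+\|\partial^h\psi\|_*^2,\qquad
b_h(t)=\frac1h\int_t^{t+h}\overline{\mu_\phi}.
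\]
The function $\partial^h\overline\phi$ and its derivative are bounded uniformly
in $h$. Applying $\partial^h$ to \eqref{w2} and testing by $\NN z$, we find
\[
\frac12\ddt\|z\|_*^2+m_\phi(\partial^h\mu_\phi,\partial^h\phi)
-m_\phi|\Omega|\,b_h'\,\partial^h\overline\phi
=\big(\phi(\cdot+h)\,\partial^h\uu+\uu\,\partial^h\phi,\nabla\NN z\big).
\]
By convexity,
$(\partial^h\mu_\phi,\partial^h\phi)\ge\|\nabla z\|^2
-C(\|\partial^h\phi\|^2+\|\partial^h\psi\|^2)$. Since $\|\uu\|\le C$, the
right-hand side is at most
$\|\partial^h\uu\|\|z\|_*+C(1+\|\nabla z\|)\|\nabla\NN z\|_3$. We add the
inequality for $\psi$ and use \eqref{int1}. For some $c_1>0$,
\[
\ddt\big(y_h-2m_\phi|\Omega|\,b_h\,\partial^h\overline\phi\big)
+c_1\big(\|\partial^h\phi\|_V^2+\|\partial^h\psi\|_V^2\big)
\le C\big(1+y_h+|b_h|+\|\partial^h\uu\|^2\big).
\]
The integrals of $y_h$ and $|b_h|$ over intervals of length $2$ are bounded, by
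\eqref{M}, \eqref{ell} and \eqref{dt}. At almost every time,
$b_h\to\overline{\mu_\phi}$ and $y_h\to y$ as $h\to0$, where $1+y$ is
comparable to $1+D^2$ by \eqref{w2}--\eqref{w3}. We integrate, let $h\to0$, and
absorb the term with $\overline{\mu_\phi}$ by \eqref{ell} and Young's
inequality. In view of \eqref{ut}, for a.a.\ $s$ and a.a.\ $s'\in(s,s+2)$,
\[
D(s')^2+\int_s^{s'}\big(\|\partial_t\phi\|_V^2+\|\partial_t\psi\|_V^2\big)
\le C\big(1+D(s)^2+\|\uu(s)\|_r^r\big).
\]
By \eqref{M}, we can choose $s\in(t-\tau/2,t)$ so that the right-hand side is
at most $C/\tau$.
\end{proof}

Together with \eqref{ell} and elliptic regularity in \eqref{w2}--\eqref{w3},
Lemma \ref{inertial} proves the regularity stated in Theorem \ref{T3}(1).

\section{Uniqueness Without Strict Separation}\label{unique}

\subsection{Two pointwise estimates}

\begin{lemma}\label{Klemma}
Let $J$ be a compact interval of length at most $T$, and let $R\ge1$. Suppose
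that a weak solution satisfies $\|\uu\|\le M_0$ a.e.\ in $J$ and
\[
\esssup_JD+\|\partial_t\phi\|_{L^2(J;V)}+\|\partial_t\psi\|_{L^2(J;V)}\le R.
\]
Then there is a function $K\ge R$ with $\|K\|_{L^8(J)}\le CR$ such that, for
a.a.\ $t\in J$ and all $s\in J$,
\begin{equation}\label{K}
\|\Delta\varphi(t)\|_\infty\le K(t),\qquad
\|\varphi(t)-\varphi(s)\|_\infty\le K(t)|t-s|^{1/2},\qquad
\varphi\in\{\phi,\psi\}.
\end{equation}
The constant $C$ depends on $T$ and $M_0$, but not on $R$ or $J$.
\end{lemma}

\begin{proof}
Let $e=\|\partial_t\phi\|_V+\|\partial_t\psi\|_V$ on $J$ and $e=0$ elsewhere.
Let $e^*$ be its uncentered Hardy--Littlewood maximal function, so that
$e\le e^*$ a.e.\ and $\|e^*\|_{L^2}\le CR$. By \eqref{ell} and weak continuity,
$\|\phi(s)\|_{W^{2,6}}\le CR$ for all $s\in J$. By \eqref{dt},
$\|\partial_t\phi\|\le CR^{1/2}e^{1/2}$. Hence \eqref{w2} gives
$\|\mu_\phi\|_{H^2}\le C(R+R^{1/2}e^{1/2})$. From \eqref{int2} and
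\eqref{ellinf} we get
\[
\|\Delta\phi\|_\infty\le C\big(R+R^{3/4}e^{1/4}\big).
\]
Next,
\[
\|\phi(t)-\phi(s)\|_6\le C\min\big\{|t-s|\,e^*(t),\ |t-s|^{1/2}R\big\}
\le C|t-s|^{2/3}e^*(t)^{1/3}R^{2/3}.
\]
The second inequality in \eqref{int2} then yields
$\|\phi(t)-\phi(s)\|_\infty\le C|t-s|^{1/2}e^*(t)^{1/4}R^{3/4}$. We take
$K=C(R+R^{3/4}(e^*)^{1/4})$.
\end{proof}

\begin{lemma}\label{harnack}
Let $v\in W$ be nonnegative, with $\Delta v\in L^\infty(\Omega)$. If
$x,y\in\Omega$ and $|x-y|<\rho\le2$, then
\[
|\nabla v(x)|\le C\big(\rho^{-1}v(y)+\rho\|\Delta v\|_\infty\big),
\qquad C=C(\Omega).
\]
\end{lemma}

\begin{proof}
Near $\partial\Omega$, flatten the boundary and reflect evenly. By the Neumann
condition, the extension of $v$ solves a uniformly elliptic equation in
divergence form whose right-hand side is bounded by $C\|\Delta v\|_\infty$.
Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT}, applied along a chain
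of boundedly many balls, gives
\[
\sup_{\Omega\cap B_{2\rho}(y)}v\le C\big(v(y)+\rho^2\|\Delta v\|_\infty\big).
\]
The rescaled local $W^{2,6}$-estimate for the Neumann problem and Morrey's
embedding give
$|\nabla v(x)|\le C(\rho^{-1}\sup_{\Omega\cap B_\rho(x)}v
+\rho\|\Delta v\|_\infty)$. The claim follows.
\end{proof}

\subsection{A weighted estimate for the difference of two solutions}

Assume (\textbf{H5}) and fix $T>0$. Consider two weak solutions, indexed by
$i=1,2$, with the same initial means. Suppose that they are strong on
$[\tau,\infty)$ for every $\tau>0$, and that
$\uu_i\in L^\infty(0,T;\bm L^2_\sigma)$. Their phase fields are then continuous
on $\overline\Omega\times(0,T]$. Constants may now depend on $T$ and on
$\esssup\|\uu_i\|$.

From here on, $\uu,\phi,\psi,\mu_\phi,g_\phi$, etc.\ denote
\emph{differences}, e.g.\ $\phi=\phi_1-\phi_2$. We have
$\overline\phi=\overline\psi=0$ and $S_1=S_2$, so that
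\begin{equation}\label{diff}
\partial_t\phi+\uu\cdot\nabla\phi_1+\uu_2\cdot\nabla\phi=m_\phi\Delta\mu_\phi,
\qquad \mu_\phi=-\Delta\phi+q_\phi+g_\phi,
\end{equation}
where $q_\phi=F_\phi'(\phi_1)-F_\phi'(\phi_2)$. Note that $q_\phi\phi\ge0$ and
$\|g_\phi\|\le C(\|\phi\|+\|\psi\|)$.

The weight is
\begin{equation}\label{elldef}
\ell_\phi(x,t)=\inf\Big\{\varrho_\phi(\phi_i(y,s))^{1/2}+|x-y|+|t-s|^{1/4}\ :\
i\in\{1,2\},\ (y,s)\in\Omega\times(0,T)\Big\}.
\end{equation}
It is $1$-Lipschitz for the metric $|x-y|+|t-s|^{1/4}$, and
\begin{equation}\label{ellsep}
\ell_\phi^2\le\varrho_\phi(\phi_i)\le1\quad\text{in }\Omega\times(0,T),
\quad i=1,2.
\end{equation}
Define $q_\psi$ and $\ell_\psi$ in the same way, and put
\begin{align*}
Y^2&=\sum_{\varphi\in\{\phi,\psi\}}\Big(\|\nabla\varphi\|^2+(q_\varphi,\varphi)
 +\|\ell_\varphi\Delta\varphi\|^2\Big),&
Z^2&=\|\phi\|_*^2+\|\psi\|_*^2,\\
X(t)^2&=\sup_{[0,t]}Z^2+\int_0^tY^2\dd s,&
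\Gamma&=1+\|\nabla\phi_1\|_\infty+\|\nabla\psi_1\|_\infty .
\end{align*}
The quantity $X(T)$ is finite by Definition \ref{def}.

\begin{proposition}\label{weighted}
For $0<t\le T$,
\begin{equation}\label{key}
X(t)^2\le C\big(\|\phi(0)\|^2+\|\psi(0)\|^2\big)
+C\int_0^t\Gamma\,\|\uu\|\,Z^{1/2}Y^{1/2}\dd s .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the estimate in $V^*$.} Testing \eqref{diff} by $\NN\phi$ gives
\[
\frac12\ddt\|\phi\|_*^2+m_\phi\|\nabla\phi\|^2+m_\phi(q_\phi,\phi)
=-m_\phi(g_\phi,\phi)+(\phi_1\uu+\phi\uu_2,\nabla\NN\phi).
\]
By \eqref{int1}, $|(\phi\uu_2,\nabla\NN\phi)|
\le C\|\nabla\phi\|^{5/4}\|\phi\|_*^{3/4}$. Also
$|(\phi_1\uu,\nabla\NN\phi)|\le C\|\uu\|\|\phi\|$, and
$\|\phi\|\le Z^{1/2}Y^{1/2}$. We add the identity for $\psi$ and apply Young's
inequality and Gronwall's lemma. This proves \eqref{key} with the terms
$\|\ell_\varphi\Delta\varphi\|^2$ omitted from the left-hand side.

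\emph{Step 2: a local estimate.} There are $L\ge2$ and $\rho_0\in(0,1)$,
depending only on $\Omega$, with the following property. For
$x_0\in\overline\Omega$ and $\rho\le\rho_0$, let
$\omega=\Omega\cap B_{L\rho}(x_0)$. Then there is $\chi\in C^2(\overline\Omega)$,
supported in $B_{L\rho}(x_0)$, with
\[
0\le\chi\le1,\quad \chi=1\text{ in }\Omega\cap B_\rho(x_0),\quad
\partial_\nn\chi=0,\quad \rho|\nabla\chi|+\rho^2|\nabla^2\chi|\le C,
\]
for which the Sobolev--Poincar\'e inequality
\begin{equation}\label{poinc}
\|w\|_{L^6(\operatorname{supp}\chi)}\le C\|\nabla\phi\|_{L^2(\omega)},\qquad
w=\phi-\frac{\int_\Omega\chi^4\phi}{\int_\Omega\chi^4},
\end{equation}
holds. Indeed, if $\operatorname{dist}(x_0,\partial\Omega)>2\rho$, take a radial
cutoff. Otherwise use boundary normal coordinates, and multiply a tangential
cutoff by a normal cutoff that is constant near $\partial\Omega$.

We test \eqref{diff} by $\chi^4w\in W$. Since $\int_\Omega\chi^4w=0$, the time
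derivative of the weighted mean does not contribute, and
\[
\frac12\ddt\|\chi^2w\|^2=m_\phi\big(\mu_\phi,\Delta(\chi^4w)\big)
-(\uu\cdot\nabla\phi_1,\chi^4w)+\frac12(\uu_2\cdot\nabla\chi^4,w^2).
\]
Write $\Delta(\chi^4w)=\chi^4\Delta\phi+\chi^2p$. Then
$|p|\le C(\rho^{-1}|\nabla\phi|+\rho^{-2}|w|)$ on $\operatorname{supp}\chi$ and
$p=0$ elsewhere, so $\|p\|\le C\rho^{-1}\|\nabla\phi\|_{L^2(\omega)}$ by
\eqref{poinc}. Therefore
\[
\big(\mu_\phi,\Delta(\chi^4w)\big)\le-\frac12\|\chi^2\Delta\phi\|^2
+C\int_\omega\big(\rho^{-2}|\nabla\phi|^2+q_\phi^2+g_\phi^2\big)\dd x.
\]
Next, $\|\chi^2w\|\le\|\chi^2\phi\|$, and \eqref{poinc} gives
$\|w\|_{L^4(\operatorname{supp}\chi)}^2
\le C\rho^{1/2}\|\nabla\phi\|_{L^2(\omega)}^2$. The two convective terms are
thus bounded by
\[
\Gamma\|\uu\|_{L^2(\omega)}\|\phi\|_{L^2(\omega)}
+C\rho^{-1/2}\|\uu_2\|\,\|\nabla\phi\|_{L^2(\omega)}^2 .
\]
Multiplying by $2\rho^2$, we obtain
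\begin{equation}\label{local}
\begin{aligned}
&\rho^2\ddt\|\chi^2w\|^2+m_\phi\rho^2\|\chi^2\Delta\phi\|^2\\
&\qquad\le C\int_\omega\big(|\nabla\phi|^2+\rho^2q_\phi^2+g_\phi^2\big)\dd x
+C\Gamma\|\uu\|_{L^2(\omega)}\|\phi\|_{L^2(\omega)}.
\end{aligned}
\end{equation}

\emph{Step 3: a Whitney covering.} Let $c_0=\min\{\rho_0,(2L+4)^{-1}\}$ and
$\mathcal O=\{\ell_\phi>0\}\cap(\overline\Omega\times[0,T])$. Apply Vitali's
lemma, in the metric $|x-y|+|t-s|^{1/4}$, to the balls of radius
$c_0\ell_\phi/5$ centered at the points of $\mathcal O$. We obtain points
$(x_j,t_j)$ and radii $\rho_j=c_0\ell_\phi(x_j,t_j)$ such that the balls of
radius $\rho_j/5$ are disjoint and the cylinders
$Q_j=B_{\rho_j}(x_j)\times\{|s-t_j|<\rho_j^4\}$ cover $\mathcal O$. Since
$\ell_\phi$ is $1$-Lipschitz,
\[
\rho_j\le\ell_\phi\le C\rho_j\quad\text{on }
Q_j^*=B_{L\rho_j}(x_j)\times\{|s-t_j|<2\rho_j^4\}.
\]
Intersecting cylinders $Q_j^*$ therefore have comparable radii. By a volume
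count, they have bounded overlap.

On $Q_j^*\cap(\Omega\times(0,T))$, both $\phi_1$ and $\phi_2$ take values in
$[-1+\rho_j^2,1-\rho_j^2]$, by \eqref{ellsep}. Hence (\textbf{H5}) gives
$|q_\phi|\le C\rho_j^{-2}|\phi|$ there, and so
\begin{equation}\label{useH5}
\rho_j^2q_\phi^2\le Cq_\phi\phi .
\end{equation}
Multiply \eqref{local}, written for $(x_j,\rho_j)$, by the piecewise linear
function of time that equals $1$ for $|s-t_j|\le\rho_j^4$ and $0$ for
$|s-t_j|\ge2\rho_j^4$. Integrate over $(0,t)$. The derivative of this cutoff
produces a term bounded by
$\rho_j^{-2}\|\chi^2w\|^2\le C\|\nabla\phi\|_{L^2(\omega)}^2$. The boundary
term at time $t$ has the favorable sign. The one at time $0$ occurs only if
$Q_j^*$ meets $\{s=0\}$, and is at most $\|\phi(0)\|_{L^2(\omega)}^2$. We use
\eqref{useH5} and sum over $j$. Bounded overlap and the Cauchy--Schwarz
inequality at each fixed time give
\[
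\int_0^t\|\ell_\phi\Delta\phi\|^2\dd s\le C\|\phi(0)\|^2
+C\int_0^t\Big(\|\nabla\phi\|^2+(q_\phi,\phi)+\|g_\phi\|^2
+\Gamma\|\uu\|\|\phi\|\Big)\dd s.
\]
Since $\|g_\phi\|\le C(\|\nabla\phi\|+\|\nabla\psi\|)$, Step 1 bounds this by
the right-hand side of \eqref{key}.
\end{proof}

The weighted term in $Y$ controls the difference of the capillary forces.

\begin{proposition}\label{force}
Suppose that both solutions satisfy \eqref{K}, with a function $K\ge1$, for
a.a.\ $t\in(0,T)$ and all $s\in(0,T)$. Let $\delta\nu$ and $\delta\eta$ be the
differences of the drag coefficients along the two solutions. Then, for some
$c_1>0$ and a.a.\ $t\in(0,T)$,
\begin{equation}\label{ukey}
\frac\alpha2\ddt\|\uu\|^2+c_1\|\uu\|^2\le CKY\|\uu\|
+C\int_\Omega\big(|\delta\nu|^2|\uu_2|^2+|\delta\eta|^2|\uu_2|^r\big)\dd x .
\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{grad}
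\min_{i=1,2}|\nabla\phi_i(x,t)|\le CK(t)\,\ell_\phi(x,t).
\end{equation}
Let $\ell_\phi(x,t)<\rho\le2$. By \eqref{elldef}, there are $i$ and $(y,s)$
with $|x-y|<\rho$, $|t-s|<\rho^4$ and $1-|\phi_i(y,s)|<\rho^2$. By \eqref{K},
for one choice of sign, the nonnegative function $v=1\pm\phi_i(\cdot,t)$
satisfies
\[
v(y)\le(1+K(t))\rho^2,\qquad\|\Delta v\|_\infty\le K(t).
\]
Lemma \ref{harnack} gives $|\nabla\phi_i(x,t)|\le CK(t)\rho$. Letting $\rho$
decrease to $\ell_\phi(x,t)$ proves \eqref{grad}.

The terms of the capillary force that involve $F_\phi$, $F_\psi$ and $G$ add up
to a gradient. For the $i$-th solution, the right-hand side of \eqref{w1} thus
equals $(\bm k_i,\vv)$, where
\[
\bm k_i=-\Delta\phi_i\nabla\phi_i-\beta\Delta\psi_i\nabla\psi_i
+\sigma_2\NN(\phi_i-\overline{\phi_i})\nabla\phi_i .
\]
We can write the main difference in two ways:
\[
\Delta\phi_1\nabla\phi_1-\Delta\phi_2\nabla\phi_2
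=\Delta\phi\,\nabla\phi_1+\Delta\phi_2\nabla\phi
=\Delta\phi\,\nabla\phi_2+\Delta\phi_1\nabla\phi .
\]
At each point we use the form with the smaller $|\nabla\phi_i|$. By
\eqref{grad}, this difference is bounded pointwise by
$CK(\ell_\phi|\Delta\phi|+|\nabla\phi|)$. The difference of the nonlocal terms
is bounded in $L^2(\Omega)$ by $C\|\phi\|_V$. Consequently,
\[
\|\bm k_1-\bm k_2\|\le CKY .
\]

Finally, $(|\bm a|^{r-2}\bm a-|\bm b|^{r-2}\bm b)\cdot(\bm a-\bm b)
\ge\frac12(|\bm a|^{r-2}+|\bm b|^{r-2})|\bm a-\bm b|^2$ for
$\bm a,\bm b\in\mathbb R^3$. Hence, with $\bm A_i=\bm A(\phi_i,\psi_i,\uu_i)$,
\[
(\bm A_1-\bm A_2)\cdot\uu\ge2c_1\big(1+|\uu_2|^{r-2}\big)|\uu|^2
-\big(|\delta\nu||\uu_2|+|\delta\eta||\uu_2|^{r-1}\big)|\uu| .
\]
Testing the difference of the equations \eqref{w1} by $\uu$ and using Young's
inequality gives \eqref{ukey}.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{T2} and \ref{T3}}

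Under (\textbf{H4}), the inequalities of H\"older and Sobolev give
\begin{equation}\label{coef}
\int_\Omega|\delta\nu|^2|\uu_2|^2\dd x\le CY^2\|\uu_2\|_3^2,\qquad
\int_\Omega|\delta\eta|^2|\uu_2|^r\dd x\le CY^2\|\uu_2\|_{3r/2}^r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Consider two solutions with the same initial means that have the regularity of
part (1) with $\tau=0$. Then $\Gamma$ and $\|\uu_i\|_{3r}$ are bounded, and
Lemma \ref{Klemma} provides $K\in L^8(0,T)$. By \eqref{ukey} and \eqref{coef},
$\|\uu\|\le CKY$. Hence the integral in \eqref{key} is at most
\[
C\int_0^tKY^{3/2}Z^{1/2}\dd s
\le\varepsilon\int_0^tY^2\dd s+C_\varepsilon\int_0^tK^4Z^2\dd s
\]
for any $\varepsilon>0$. It follows that
\[
X(t)^2\le C\big(\|\phi(0)\|^2+\|\psi(0)\|^2\big)+C\int_0^tK^4X^2\dd s,
\]
and Gronwall's lemma gives \eqref{contdep}. If the data agree, then $X=0$, and
therefore $\uu=\bm0$.

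By part (1), this argument applies to all weak solutions with regular data, and
such solutions exist by Proposition \ref{exist}. After a shift in time, it also
applies to arbitrary weak solutions on $[t_0,\infty)$ with $t_0>0$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{T3}(2)]
Two weak solutions with the given datum are strong on $[0,\infty)$, so $\Gamma$
is bounded and $K\in L^8(0,T)$. Moreover, $\|\uu_2\|_6$ is bounded. Since
either $3r/2\le6$ or $\delta\eta=0$, the last integral in \eqref{ukey} is at
most $CY^2$. Put $U(t)=\sup_{[0,t]}\|\uu\|$. Integrating \eqref{ukey} gives
\[
U^2\le C\|K\|_{L^2(0,T)}XU+CX^2,
\]
hence $U\le CX$. By \eqref{key} and Young's inequality,
$X(t)^2\le C\int_0^tX^2\dd s$. Thus $X=U=0$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{T3}(1)]
Take two weak solutions with the same datum of finite energy, and let
$T=\frac12$. Lemma \ref{inertial} and \eqref{ell} give
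$\Gamma(s)\le Cs^{-1/2}$. With $U$ as above, \eqref{key} and H\"older's
inequality yield
\[
X(t)^2\le CU(t)X(t)\Big(\int_0^ts^{-2/3}\dd s\Big)^{3/4},
\]
that is,
\begin{equation}\label{XU}
X(t)\le Ct^{1/4}U(t).
\end{equation}

For $k\ge1$, let $J_k=(2^{-k-1},2^{-k}]$ and $J_k^*=[2^{-k-2},2^{-k+1}]$. By
Lemma \ref{inertial}, we can apply Lemma \ref{Klemma} on $J_k^*$ with
$R=C2^{k/2}$, where $C\ge4$. We define $K$ on $J_k$ as the sum of the functions
so obtained for the two solutions. If $t\in J_k$ and $s\notin J_k^*$, then
$K(t)|t-s|^{1/2}\ge2$, so the second inequality in \eqref{K} holds trivially.
Thus Proposition \ref{force} applies on $(0,T)$, and
\[
\|K\|_{L^2(J_k)}\le|J_k|^{3/8}\|K\|_{L^8(J_k)}\le C2^{k/8}.
\]
Now $\delta\nu=\delta\eta=0$, so \eqref{ukey} gives
$U(t)\le C\int_0^tKY\dd s$. Using \eqref{XU}, we obtain, for $n\ge1$,
\[
U(2^{-n})\le C\sum_{k\ge n}2^{k/8}X(2^{-k})
\le C\sum_{k\ge n}2^{-k/8}\,U(2^{-n})\le C2^{-n/8}\,U(2^{-n}).
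\]
For large $n$ this forces $U(2^{-n})=0$, and then $X(2^{-n})=0$ by \eqref{XU}.

The two solutions thus agree up to time $2^{-n}$, and both are strong
afterwards. Since $\delta\nu=\delta\eta=0$, the preceding proof applies from
that time on, and it needs no bound on $\|\uu_2\|_6$. Hence the solutions
coincide for all times.
\end{proof}

\end{document}
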